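\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theta}{\vartheta}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{Soft sheaves and commuting congruences\\ over arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehrke and van Gool classified the soft sheaf representations of an algebra over a stably compact space by frame homomorphisms onto frames of commuting congruences. We classify soft sheaves over every topological space by a commutation condition involving two congruences at a time. We also determine how far the description by frames extends. In particular, with a completeness condition in the non-compact case, their bijection holds over a Hausdorff space if, and only if, it is a $k$-space. No description by frames is possible in general: over a compact, locally compact, sober space, the congruences of a soft representation may generate a non-distributive lattice. For distributive lattices we dualize the classification over every compact space.
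\end{abstract}

\section{Introduction}

A sheaf representation describes an algebra $A$ by a continuously varying family of its quotients. The construction of sheaves from families of congruences, and the role of distributivity and commutation in it, go back to the 1970's \cite{Dav,Wolf,KC}. Gehrke and van Gool \cite[Theorem~3.10]{GvG} turned this into a classification. Write $\KS Y$ for the set of compact saturated subsets of a space $Y$. For $Y$ stably compact, they proved that the soft sheaf representations of $A$ over $Y$ correspond bijectively to the frame homomorphisms $(\KS Y)^{\mathrm{op}}\to\Con A$ whose values commute pairwise.

Abbadini and Reggio \cite{AR} extended this theorem from varieties to Barr-exact categories and made it point-free. They classify soft $\KS$-sheaves, which are defined on compact rather than open sets, over any complete lattice. Their passage from these to ordinary sheaves uses domain theory and continuity assumptions. We keep to algebras, and remove the assumptions on the base space.

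Our main result (Theorem~\ref{thm:main}) is that \emph{over any topological space, a family of congruences $(\theta_y)_{y\in Y}$ with open equalizers defines a soft sheaf whose sections over compact saturated sets all come from $A$ if, and only if,
\[
\theta(S)\circ\theta(T)=\theta(S\cap T)
\]
whenever $S,T$ form a relatively open cover of a compact saturated set}. Here $\theta(S)=\bigcap_{y\in S}\theta_y$. This classifies the soft sheaf representations over all compact spaces, and over all sober quotients of locally compact spaces. For all locally compact sober spaces, coherent or not, the classification can be stated in terms of maps $\KS Y\to\Con A$ (Theorem~\ref{thm:compact}).

We then ask when the condition reduces to that of Gehrke and van Gool. Their criterion detects softness in the form of \cite[Remark~3.3]{GvG}, which we call weak softness, exactly over the well-filtered, coherent, weakly Hausdorff, co-sober spaces (Theorem~\ref{thm:range}). Their bijection holds over a sober quotient of a locally compact space exactly when the space is coherent and co-sober, and over a Hausdorff space exactly when it is a $k$-space (Theorem~\ref{thm:bijection}). So it holds, for instance, over all metrizable spaces. One might hope to treat the remaining spaces by replacing $(\KS Y)^{\mathrm{op}}$ with another frame. Theorem~\ref{thm:nondist} shows that this cannot be done: commutation persists over every space, but distributivity does not.

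Our conditions are instances of the patching properties of Krauss and Clark \cite{KC}; the point is that two sets suffice. The topological notions we use come from \cite{HL,ELS,KL}. The application to distributive lattices (Theorem~\ref{thm:DL}) extends \cite[Theorem~5.7]{GvG} to all compact base spaces. It combines a lemma adapted from \cite{GvG} with a known two-point interpolation argument \cite{BP,Cam}.

Section~\ref{sec:top} contains the topology, and Section~\ref{sec:main} the main theorem. Section~\ref{sec:frames} concerns the description by frames, and Section~\ref{sec:DL} treats distributive lattices.

\section{Compact saturated sets}\label{sec:top}

No separation axiom is assumed; see \cite{GL} for background. The \emph{saturated} subsets of a space $Y$ are the up-sets of its specialization preorder. The closure of a point $y$ is $\dn y$, and $\up C\in\KS Y$ for every compact $C\subseteq Y$. A space is \emph{locally compact} if every point has a base of compact neighborhoods. Filtered families are non-empty.

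Call a saturated set $W$ \emph{$k$-open} if every filtered family in $\KS Y$ whose intersection is contained in $W$ has a member contained in $W$. Call a non-empty $M\in\KS Y$ \emph{irreducible} if it is not the union of two smaller members of $\KS Y$. The space $Y$ is
\begin{itemize}
\item \emph{well-filtered} if every open set is $k$-open;
\item \emph{compactly determined} if the open sets are exactly the $k$-open sets;
\item \emph{coherent} if $\KS Y$ is closed under binary intersections;
\item \emph{weakly Hausdorff} \cite{KL} if, for $K,L\in\KS Y$ and open $W\supseteq K\cap L$, there are open $U\supseteq K$ and $V\supseteq L$ with $U\cap V\subseteq W$;
\item \emph{co-sober} \cite{ELS} if every irreducible member of $\KS Y$ is of the form $\up y$.
\end{itemize}
Sober spaces are well-filtered, and in a well-filtered space $\KS Y$ is closed under filtered intersections. Hausdorff spaces are sober, coherent, weakly Hausdorff and co-sober. The \emph{stably compact} spaces are the compact, locally compact, coherent, sober spaces.

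Let $Y$ be well-filtered. A \emph{Scott-open ideal} is a down-set $\sI$ of $(\KS Y,\subseteq)$ which is closed under finite unions, and which contains a member of every filtered family whose intersection belongs to $\sI$. We call $Y$ \emph{inductive} if it is well-filtered and, for every Scott-open ideal $\sI$, each $K\in\KS Y$ with $K\subseteq\bigcup\sI$ belongs to $\sI$.

Thus a well-filtered space is inductive and compactly determined exactly when its Scott-open ideals are the sets $\{K\mid K\subseteq U\}$ with $U$ open. This duality was studied by Hofmann and Lawson \cite{HL}; see also \cite{ELS}. We include proofs of the facts we need.

\begin{lemma}\label{lem:top}
Let $Y$ be well-filtered.
\begin{enumerate}
\item If $Y$ is a quotient of a locally compact space, then $Y$ is compactly determined.
\item If $Y$ is locally compact or co-sober, then $Y$ is inductive.
\item If $Y$ is coherent and inductive, then $Y$ is co-sober.
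\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $f\colon Z\to Y$ be a quotient map with $Z$ locally compact, let $W$ be $k$-open, and let $f(z)\in W$. The sets $\up f[N]$, for $N$ a compact neighborhood of $z$, form a filtered family. Its intersection is $\up f(z)$, because for $y\notin\up f(z)$ the open set $Y\setminus\dn y$ contains some $f[N]$. Hence some $f[N]$ is contained in $W$. So $f^{-1}(W)$ is open, and therefore so is $W$.

2. Let $\sI$ be a Scott-open ideal and $K\subseteq\bigcup\sI$, so that $\up y\in\sI$ for all $y\in K$. If $Y$ is locally compact, then $\up y$ is the filtered intersection of the compact saturated neighborhoods of $y$, and one of these belongs to $\sI$. Finitely many such neighborhoods cover $K$, so $K\in\sI$.

Now let $Y$ be co-sober, and suppose $K\notin\sI$. The intersection of a non-empty chain in $\KS Y\setminus\sI$ is again in $\KS Y\setminus\sI$. By Zorn's lemma there is a minimal $M\in\KS Y\setminus\sI$ with $M\subseteq K$. Since $\sI$ is closed under finite unions, $M$ is irreducible. So $M=\up y$ with $y\in K$, a contradiction.

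3. Let $M$ be irreducible. By coherence, $\{K\in\KS Y\mid M\not\subseteq K\}$ is closed under finite unions, so it is a Scott-open ideal. It does not contain $M$, so it does not contain $\up y$ for some $y\in M$. Hence $M=\up y$.
\end{proof}

The first item applies to Hausdorff $k$-spaces and to well-filtered sequential spaces. By the whole lemma, stably compact spaces are compactly determined and co-sober.

\begin{lemma}\label{lem:paste}
Let $Y$ be coherent and compactly determined, let $K,L\in\KS Y$, and let $W\supseteq K\cap L$ be open. There are open sets $U\supseteq K$ and $V\supseteq L$ with $(K\cup L)\cap U\cap V\subseteq W$.
\end{lemma}
\begin{proof}
Put $U:=\{y\mid \up y\cap L\subseteq W\}$. This set is saturated, and a saturated set $M$ is contained in $U$ if, and only if, $M\cap L\subseteq W$. In particular $K\subseteq U$ and $U\cap L\subseteq W$. If $(M_i)$ is filtered in $\KS Y$ and $\bigcap M_i\subseteq U$, then $(M_i\cap L)$ is filtered in $\KS Y$ with intersection contained in $W$. So $M_i\cap L\subseteq W$ for some $i$. Thus $U$ is $k$-open, hence open. Define $V$ symmetrically.
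\end{proof}

\section{Sheaves and congruences}\label{sec:main}

Algebras are non-empty and finitary, and $\Delta$ and $\nabla$ denote the least and greatest congruences. Congruences of vector spaces are identified with subspaces. We identify a sheaf of algebras $F$ over $Y$ with its \'etale space, and write $\Gamma S$ for the algebra of continuous sections over $S\subseteq Y$. The set $\|s=t\|$ on which two sections agree is open in the intersection of their domains.

\begin{definition}
An \emph{$A$-sheaf} over $Y$ is a sheaf $F$ together with a homomorphism $\eta\colon A\to\Gamma Y$. It is a \emph{representation} of $A$ if $\eta$ is bijective. Isomorphisms of $A$-sheaves are required to commute with $\eta$. An $A$-sheaf is
\begin{enumerate}
\item \emph{soft} if, for each $K\in\KS Y$, every section over $K$ is the restriction of some $\eta(a)$;
\item \emph{weakly soft} if, for each $K\in\KS Y$, every section over an open set containing $K$ agrees on $K$ with some $\eta(a)$.
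\end{enumerate}
\end{definition}

For representations, softness is the notion of \cite[Definition~3.2]{GvG}. Over a sober space, weak softness is the variant in \cite[Remark~3.3]{GvG}, by the Hofmann--Mislove theorem. Every sheaf is a representation of $\Gamma Y$, so all soft sheaves are covered by the definition.

A \emph{system} on $A$ over $Y$ is a family of congruences $\theta=(\theta_y)_{y\in Y}$ such that each \emph{equalizer} $\|a=b\|:=\{y\mid (a,b)\in\theta_y\}$ is open. For $S\subseteq Y$ put
\[
\theta(S):=\bigcap_{y\in S}\theta_y=\{(a,b)\mid S\subseteq\|a=b\|\}.
\]
Note that $\theta(\up y)=\theta_y$, and that $\theta(S)\circ\theta(T)\subseteq\theta(S\cap T)$ always holds.

We recall the standard construction of a sheaf from a system \cite{Dav}. The sets $\{a/\theta_y\mid y\in U\}$, for $a\in A$ and $U$ open, form a basis of a topology on $\bigsqcup_y A/\theta_y$ which makes it an \'etale space. Each $a\in A$ gives a global section, again written $a$. A choice of elements $s(y)\in A/\theta_y$ for $y\in S$ is continuous if, and only if, every $\|s=a\|$ is open in $S$.

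Conversely, if $F$ is an $A$-sheaf for which $A$ maps onto every stalk, then the kernels of these maps form a system $\theta_F$. These two constructions are inverse up to isomorphism. Taking $K=\up y$ shows that $A$ maps onto every stalk of a weakly soft $A$-sheaf. We call a system (weakly) soft if its $A$-sheaf is.

\begin{example}\label{ex:functions}
The sheaf of all $\FF$-valued functions on $Y$ is a representation of the vector space $\FF^Y$. It is weakly soft, since a function on an open set can be extended by zero. For this sheaf, $\theta(S)$ is the subspace $I(S)$ of functions vanishing on a neighborhood of $S$. Every open set $W$ is an equalizer, namely that of $0$ and the characteristic function of $Y\setminus W$.

Over the line with two origins this sheaf is not soft, since no function has germ $0$ at one origin and germ $1$ at the other. So the two notions of softness differ in general.
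\end{example}

Consider the following conditions on a system. Each is required for all $K\in\KS Y$ and all open $U,V$ with $K\subseteq U\cup V$:
\begin{align}
\theta(K\cap U\cap V)&=\theta(K\cap U)\circ\theta(K\cap V),\tag{S}\\
\theta(U\cap V)&\subseteq\theta(K\cap U)\circ\theta(K\cap V).\tag{W}
\end{align}
A system, or any order-reversing map $\theta\colon\KS Y\to\Con A$, is \emph{complete} if the canonical map $A\to\varprojlim_{K\in\KS Y}A/\theta(K)$ is bijective. For compact $Y$ this says only that $\theta(Y)=\Delta$.

\begin{theorem}\label{thm:main}
Let $Y$ be any topological space and $A$ any algebra.
\begin{enumerate}
\item The assignment $F\mapsto\theta_F$ is a bijection between isomorphism classes of soft $A$-sheaves over $Y$ and systems satisfying \textup{(S)}. The same holds for weakly soft $A$-sheaves and \textup{(W)}.
\item If $Y$ is compact or compactly determined, then in both cases the representations of $A$ correspond to the complete systems.
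\end{enumerate}
\end{theorem}
\begin{proof}
1. We must show that a system is soft exactly when it satisfies (S), and weakly soft exactly when it satisfies (W).

Let $K\subseteq U\cup V$. If $(a,b)\in\theta(K\cap U\cap V)$, then $a|_{K\cap U}$ and $b|_{K\cap V}$ patch to a section over $K$. If $(a,b)\in\theta(U\cap V)$, then $a|_U$ and $b|_V$ patch to a section over $U\cup V$. In either case, an element of $A$ agreeing with this section on $K$ shows that $(a,b)\in\theta(K\cap U)\circ\theta(K\cap V)$. So the conditions are necessary.

For sufficiency, let $s$ be a section over $Z$, where either $Z\in\KS Y$ and (S) holds, or $Z$ is open and (W) holds. The sets $\|s=a\|$ cover $Z$ and are open in $Z$. They are saturated in $Y$, because $Z$ is. By compactness it is enough to prove the following.

\smallskip\noindent\textbf{Claim.} If $K\in\KS Y$ is covered by $\|s=a_1\|,\dots,\|s=a_n\|$, then $K\subseteq\|s=c\|$ for some $c\in A$.

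\smallskip
We use induction on $n$, the case $n=0$ being trivial. Write $\|s=a_n\|=Z\cap V$ with $V$ open, taking $V\subseteq Z$ if $Z$ is open. The set $K\setminus V$ is compact, so $K':=\up(K\setminus V)$ belongs to $\KS Y$. The first $n-1$ sets cover $K\setminus V$ and are saturated, so they cover $K'$. By induction, $K'\subseteq\|s=b\|$ for some $b\in A$.

Write $\|s=b\|=Z\cap U$ in the same way. Then $K\subseteq U\cup V$ and $(b,a_n)\in\theta(Z\cap U\cap V)$. This congruence is contained in $\theta(K\cap U\cap V)$, and equals $\theta(U\cap V)$ if $Z$ is open. So (S), respectively (W), gives an element $c$ which agrees with $b$ on $K\cap U$ and with $a_n$ on $K\cap V$. Thus $c$ agrees with $s$ on $K$.

2. Let $\theta$ be weakly soft. Restriction defines an injection $\Gamma Y\to\varprojlim A/\theta(K)$, whose composite with $\eta$ is the canonical map. It suffices to show that this injection is onto. For compact $Y$ this is clear, as the limit is $A/\theta(Y)$.

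Let $Y$ be compactly determined, and let $(a_K/\theta(K))_K$ belong to the limit. Put $s(y):=a_{\up y}/\theta_y$, so that $s$ agrees with $a_K$ on each $K$. Fix $a\in A$ and put $W:=\|s=a\|$. Then
\[
W\cap K=\|a_K=a\|\cap K\qquad\text{for all }K\in\KS Y.
\]
Taking $K=\up y$ shows that $W$ is saturated. Given a filtered family with intersection contained in $W$, fix a member $K$. Since $\|a_K=a\|$ is $k$-open, some member below $K$ is contained in $\|a_K=a\|$, hence in $W$. So $W$ is $k$-open, and therefore open. Thus $s$ is continuous.
\end{proof}

Next we replace open covers by pairs of compact sets. The following conditions are required for all $K,L\in\KS Y$ and all open $U\supseteq K$ and $V\supseteq L$:
\begin{align}
\theta((K\cup L)\cap U\cap V)&\subseteq\theta(K)\circ\theta(L),\tag{S$'$}\\
\theta(U\cap V)&\subseteq\theta(K)\circ\theta(L).\tag{W$'$}
\end{align}
Clearly (S$'$) implies (W$'$).

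\begin{proposition}\label{prop:pairs}
Let $\theta$ be a system over $Y$.
\begin{enumerate}
\item If $\theta$ is weakly soft, then \textup{(W$'$)} holds, and the congruences $\theta(K)$, for $K\in\KS Y$, commute pairwise.
\item The system $\theta$ is soft if, and only if, it is weakly soft and satisfies \textup{(S$'$)}.
\item If $Y$ is inductive, then \textup{(W$'$)} is equivalent to weak softness, and \textup{(S$'$)} to softness.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Applying (W) to $K\cup L$ gives (W$'$). If $a\mathrel{\theta(K)}c\mathrel{\theta(L)}b$, then $(a,b)\in\theta(U\cap V)$ for $U=\|a=c\|$ and $V=\|c=b\|$. By (W$'$) with $K$ and $L$ interchanged, $(a,b)\in\theta(L)\circ\theta(K)$.

2. Applying (S) to $K\cup L$ gives (S$'$). Conversely, assume (W) and (S$'$). Let $K\subseteq U\cup V$ and $(a,b)\in\theta(K\cap U\cap V)$. Apply (S$'$) to $\up(K\setminus V)\subseteq K\cap U$ and $\up(K\setminus U)\subseteq K\cap V$. This gives $c$ with $K\setminus V\subseteq\|a=c\|$ and $K\setminus U\subseteq\|c=b\|$. Put
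\[
U':=\|a=c\|\cup\|a=b\|,\qquad V':=\|c=b\|\cup\|a=b\|.
\]
Then $K\cap U\subseteq U'$, $K\cap V\subseteq V'$ and $U'\cap V'=\|a=b\|$. By (W),
\[
(a,b)\in\theta(K\cap U')\circ\theta(K\cap V')\subseteq\theta(K\cap U)\circ\theta(K\cap V).
\]

3. Assume (W$'$), and let $s$ be a section over an open set $O$. Put
\[
\sI:=\{K\in\KS Y\mid K\subseteq\|s=a\|\text{ for some }a\in A\}.
\]
This down-set contains $\emptyset$. It is closed under binary unions, by (W$'$) applied with $U=\|s=a\|$ and $V=\|s=b\|$. Since $Y$ is well-filtered, $\sI$ is a Scott-open ideal. Its union is $O$, so it contains every compact saturated subset of $O$. Thus $\theta$ is weakly soft. The statement about softness now follows from the second item.
\end{proof}

For well-filtered $Y$, a \emph{preframe homomorphism} is a map $\theta\colon\KS Y\to\Con A$ which sends finite unions to intersections and filtered intersections to unions. We use the same term whenever $\KS Y$ is closed under filtered intersections. Such a map determines congruences $\theta(S):=\bigcap_{y\in S}\theta(\up y)$; the next proof shows that, under its hypotheses, this notation is consistent for $S\in\KS Y$.

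\begin{theorem}\label{thm:compact}
Let $Y$ be inductive and compactly determined, for instance a locally compact sober space or a Hausdorff $k$-space. Then $F\mapsto\theta_F|_{\KS Y}$ is a bijection between isomorphism classes of soft sheaf representations of $A$ over $Y$ and complete preframe homomorphisms $\KS Y\to\Con A$ satisfying \textup{(S$'$)}. The same holds for weakly soft representations and \textup{(W$'$)}.
\end{theorem}
\begin{proof}
Since $Y$ is well-filtered, every system restricts to a preframe homomorphism, and this restriction determines the system. Conversely, let $\theta$ be a preframe homomorphism and $a,b\in A$. Then $\sI:=\{K\mid(a,b)\in\theta(K)\}$ is a Scott-open ideal, whose union is $W:=\{y\mid(a,b)\in\theta(\up y)\}$. As $Y$ is inductive, $\sI=\{K\mid K\subseteq W\}$. Hence $W$ is $k$-open, and so open. Thus $(\theta(\up y))_{y\in Y}$ is a system which restricts to $\theta$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:pairs}.3.
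\end{proof}

\section{Frames of commuting congruences}\label{sec:frames}

Since $\KS Y$ contains all the sets $\up y$, any meet that exists in $\KS Y$ is an intersection. So the description of \cite{GvG} makes sense only when $\KS Y$ is closed under non-empty intersections, as it is for coherent well-filtered $Y$. In that case, a \emph{commuting homomorphism} is a preframe homomorphism such that
\begin{equation}
\theta(K\cap L)=\theta(K)\circ\theta(L)\qquad\text{for all }K,L\in\KS Y.\tag{F}
\end{equation}
Equivalently, it is a map $(\KS Y)^{\mathrm{op}}\to\Con A$ which preserves finite meets and non-empty joins, and whose values commute. For compact $Y$, the complete commuting homomorphisms are exactly the frame homomorphisms with commuting values. For a system, (F) implies (S$'$), because $K\cap L\subseteq(K\cup L)\cap U\cap V$.

\begin{theorem}\label{thm:range}
Let $\KS Y$ be closed under non-empty intersections. The following are equivalent:
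\begin{enumerate}
\item for every algebra $A$, a system on $A$ over $Y$ is weakly soft if, and only if, it restricts to a commuting homomorphism;
\item $Y$ is well-filtered, weakly Hausdorff and co-sober.
\end{enumerate}
When these conditions hold, every weakly soft system over $Y$ is soft.
\end{theorem}
\begin{proof}
(2) $\Rightarrow$ (1). Every system restricts to a preframe homomorphism, since $Y$ is well-filtered. Let $\theta$ be weakly soft and $(a,b)\in\theta(K\cap L)$. Choose open $U\supseteq K$ and $V\supseteq L$ with $U\cap V\subseteq\|a=b\|$. Then (W$'$) gives $(a,b)\in\theta(K)\circ\theta(L)$, so (F) holds. Conversely, (F) implies (S$'$), which implies softness by Lemma~\ref{lem:top}.2 and Proposition~\ref{prop:pairs}.3. This also proves the last assertion.

(1) $\Rightarrow$ (2). By assumption, the map $K\mapsto I(K)$ of Example~\ref{ex:functions} is a commuting homomorphism. Let $W$ be open, and write $W=\|a=b\|$ with $a,b\in\FF^Y$. Since $I$ sends filtered intersections to unions, $W$ is $k$-open. If $K\cap L\subseteq W$, then (F) gives $c$ with $K\subseteq\|a=c\|$ and $L\subseteq\|c=b\|$, and the intersection of these two open sets is contained in $W$. So $Y$ is well-filtered and weakly Hausdorff.

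Suppose that $M\in\KS Y$ is irreducible and not of the form $\up y$. Let $\delta_y$ be the characteristic function of $\{y\}$; it vanishes on the open set $Y\setminus\dn y$. Choose a linear form $\lambda$ on $\FF^Y$ such that $\lambda(f)$ depends only on $f|_M$, and $\lambda(\delta_y)=1$ for all $y\in M$. On $A:=\ker\lambda$, consider the system with $\theta(S)=A\cap I(S)$. It restricts to a preframe homomorphism, because $I$ is one.

To verify (F), let $f\in A\cap I(K\cap L)$, and write $f=g+h$ with $g\in I(K)$ and $h\in I(L)$. Then $\lambda(g)=\lambda(h)$. If this value is $0$, we are done. Otherwise neither $K$ nor $L$ contains $M$. By coherence and irreducibility there is $y\in M\setminus(K\cup L)$. Then $\delta_y\in I(K)\cap I(L)$, and $f=(g+\delta_y)+(h+\delta_y)$ is a decomposition in $A$ as required.

However, $\theta$ is not weakly soft. Fix $z\in M$, and for each $y\in M$ choose $y'\in M\setminus\up y$. The element $\delta_z+\delta_{y'}$ of $A$ coincides with $\delta_z$ on the open neighborhood $Y\setminus\dn y'$ of $y$. These elements therefore patch to a section over an open set containing $M$. Any $f\in A$ agreeing with this section on $M$ would satisfy $f|_M=\delta_z|_M$, and hence $\lambda(f)=1$. This contradicts (1).
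\end{proof}

For sober spaces, the second condition together with coherence says that $Y$ is locally strongly sober and co-sober, by \cite[Theorem~3.5]{GL2}.

We turn to the bijection itself, in which openness of equalizers is part of the conclusion. Say that \emph{the Gehrke--van Gool correspondence holds over $Y$} if $\KS Y$ is closed under non-empty intersections and, for every algebra $A$, the assignment $F\mapsto\theta_F|_{\KS Y}$ is a bijection between isomorphism classes of soft sheaf representations of $A$ over $Y$ and complete commuting homomorphisms $\KS Y\to\Con A$. For compact $Y$, this is exactly the conclusion of \cite[Theorem~3.10]{GvG}.

\begin{theorem}\label{thm:bijection}
The Gehrke--van Gool correspondence holds
\begin{enumerate}
\item over a compactly determined space if, and only if, the space is coherent and co-sober;
\item over a Hausdorff space if, and only if, the space is a $k$-space.
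\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $Y$ be compactly determined, coherent and co-sober. It is inductive, so Theorem~\ref{thm:compact} applies. We know that (F) implies (S$'$). The converse follows from Lemma~\ref{lem:paste} with $W=\|a=b\|$. So the correspondence holds.

Now suppose that the correspondence holds over $Y$. Then $Y$ is coherent. Let $M\in\KS Y$ be irreducible. On a two-element algebra, put $\theta(K):=\Delta$ if $M\subseteq K$, and $\theta(K):=\nabla$ otherwise. By coherence and irreducibility, $\theta$ sends finite unions to intersections. It clearly sends non-empty intersections to joins, and it is complete with commuting values. So it is the restriction of a system, and
\[
\Delta=\theta(M)=\bigcap_{y\in M}\theta(\up y).
\]
Hence $M=\up y$ for some $y\in M$.

2. The first item applies to Hausdorff $k$-spaces. Conversely, let the correspondence hold over a Hausdorff space $Y$, and let $Y'$ be its $k$-ification. This is a Hausdorff $k$-space with the same points and compact sets as $Y$, and a finer topology. By Theorems~\ref{thm:range} and~\ref{thm:main}.2, the sheaf of Example~\ref{ex:functions} over $Y'$ gives a complete commuting homomorphism on $\KS Y'=\KS Y$. By assumption this homomorphism comes from a sheaf over $Y$, so its equalizers are open in $Y$. They include all open sets of $Y'$. Hence $Y=Y'$.
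\end{proof}

\begin{remark}
The first item contains the theorem of Gehrke and van Gool, and it goes further even for compact spaces. For example, add to a metrizable space a point whose only neighborhood is the whole space. The result is compact, sober, first countable, coherent and co-sober, but in general not locally compact.

The proof shows that coherence and co-sobriety are necessary for the correspondence over any space. For spaces that are neither compactly determined nor Hausdorff, we do not have an exact topological criterion for the correspondence. Theorems~\ref{thm:main}.1 and~\ref{thm:range} are not subject to this restriction.
\end{remark}

Finally we show that, without coherence, no other frame can take the place of $(\KS Y)^{\mathrm{op}}$. The example uses four subspaces that form a Chinese remainder tuple, in the terminology of \cite{CCZ}, but generate a non-distributive lattice.

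\begin{theorem}\label{thm:nondist}
There are a countable, compact, locally compact, sober space $Y$ and a soft sheaf representation $F$ of a vector space $A$ over $Y$ such that the congruences $\theta_F(K)$, for $K\in\KS Y$, generate a non-distributive sublattice of $\Con A$. In particular, no map from a frame to $\Con A$ that preserves binary meets and joins has them all in its image.
\end{theorem}
\begin{proof}
For $1\leq i<j\leq4$, take disjoint countably infinite sets $N_{ij}$, with union $N$. Order $Y:=\{x_1,x_2,x_3,x_4\}\sqcup N$ by putting $x_i<n$ and $x_j<n$ for $n\in N_{ij}$, and let all up-sets be open. The compact saturated sets are the finitely generated up-sets, so $Y$ is compact and locally compact. It is sober, since every directed subset has a greatest element.

Let $\ell_1,\dots,\ell_4\subseteq\FF^3$ be the lines spanned by $e_1,e_2,e_3$ and $e_1+e_2+e_3$. Any three of them are independent. For $n\in N_{ij}$, let $\lambda_n$ be the linear form with kernel $\ell_i+\ell_j$. Put $A:=\FF^3\oplus\FF^{(N)}$, where the second summand consists of the finitely supported functions, and define
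\begin{align*}
\theta_{x_i}&:=\ell_i\oplus\{f\mid f(n)=0\text{ for all }n>x_i\},\\
\theta_n&:=\{(v,f)\mid\lambda_n(v)+f(n)=0\}.
\end{align*}
Since $\theta_{x_i}\subseteq\theta_n$ for $n>x_i$, this is a system. Also $\theta(Y)=0$. We identify the stalk at $n$ with $\FF$ by the map $(v,f)\mapsto\lambda_n(v)+f(n)$.

To prove softness, let $s$ be a section over $K\in\KS Y$, and put $J:=\{i\mid x_i\in K\}$. Then $K$ is the union of a finite set and the sets $\up x_i$ with $i\in J$. For each $i\in J$, choose $(v_i,f_i)\in A$ agreeing with $s$ on $\up x_i$. For $i<j$ in $J$, evaluate at a point of $N_{ij}$ where $f_i$ and $f_j$ both vanish. This gives $v_i-v_j\in\ell_i+\ell_j$.

So the affine lines $v_i+\ell_i$, for $i\in J$, meet pairwise. Any three of them are concurrent, since otherwise they would form a triangle and have dependent directions. As two of them meet in only one point, they all contain a common point $v$. If $J$ is empty, take $v=0$.

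Define $f(n):=s(n)-\lambda_n(v)$ for $n\in K\cap N$, and $f(n):=0$ otherwise. For $i\in J$ and $n>x_i$ we have $\lambda_n(v)=\lambda_n(v_i)$, so $f(n)=f_i(n)$. Hence $f$ has finite support, and $(v,f)$ agrees with $s$ on $K$. Thus $\theta$ is soft, and it defines a representation by Theorem~\ref{thm:main}.2.

Sums and intersections of the subspaces $\theta(\up x_i)=\theta_{x_i}$ are computed separately in the two summands of $A$. In the first summand, $\ell_4\cap(\ell_1+\ell_2+\ell_3)=\ell_4$, whereas $\ell_4\cap\ell_i=0$ for $i=1,2,3$. So distributivity fails.
\end{proof}

\section{Applications to distributive-lattice-ordered algebras}\label{sec:DL}

In the presence of lattice operations, our conditions need only be checked at pairs of points, over any space. The argument is the one used for the lattice version of the Stone--Weierstrass theorem. Its second half is a case of the infinitary Baker--Pixley theorem of Campercholi \cite{Cam}; see \cite{BP} for the finite version.

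\begin{lemma}\label{lem:twopoints}
Let $A$ have a lattice reduct. A system on $A$ is soft if, and only if, \textup{(S$'$)} holds for all $K=\up y$ and $L=\up z$. The same is true for weak softness and \textup{(W$'$)}.
\end{lemma}
\begin{proof}
Necessity is part of Proposition~\ref{prop:pairs}. For sufficiency, let $M\in\KS Y$ be non-empty. Let $s$ be a section over $Z$, where $Z=M$ in the first case and $Z\supseteq M$ is open in the second. Given $y,z\in M$, choose $a,b\in A$ and open $U,V$ with
\[
y\in\|s=a\|=Z\cap U,\qquad z\in\|s=b\|=Z\cap V,
\]
taking $U,V\subseteq Z$ in the second case. Then $(a,b)\in\theta(Z\cap U\cap V)$, so the hypothesis gives $c_{yz}\in A$ agreeing with $s$ at both $y$ and $z$.

For fixed $y$, finitely many of the sets $\|s=c_{yz}\|$ cover $M$. The join $d_y$ of the corresponding elements agrees with $s$ at $y$, and is at least $s$ at every point of $M$. Finitely many of the sets $\|s=d_y\|$ cover $M$, and the meet of the corresponding elements agrees with $s$ on $M$.
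\end{proof}

From now on, $A$ is a bounded distributive lattice with Priestley space $X$, and $a\mapsto\widehat a$ is the isomorphism of $A$ with the lattice of clopen down-sets of $X$. We use two facts from Priestley duality \cite{DP}. First,
\[
C\mapsto\gamma(C):=\{(a,b)\mid\widehat a\cap C=\widehat b\cap C\}
\]
is an order-reversing isomorphism from the closed subsets of $X$ to $\Con A$. Second, if $P,Q\subseteq X$ are closed and no point of $Q$ is below a point of $P$, then some $\widehat c$ contains $P$ and misses $Q$.

The next lemma adapts \cite[Lemma~5.4]{GvG} and its proof, which treat the case $D=C_1\cap C_2$.

\begin{lemma}\label{lem:interpolate}
Let $C_1,C_2,D\subseteq X$ be closed. Then $\gamma(D)\subseteq\gamma(C_1)\circ\gamma(C_2)$ if, and only if, between any two comparable points $x_1\in C_1$ and $x_2\in C_2$ there lies a point of $D$.
\end{lemma}
\begin{proof}
Both conditions are symmetric in $C_1$ and $C_2$. Assume the inclusion, and suppose that $x_1\leq x_2$ and $D\cap\up x_1\cap\dn x_2=\emptyset$. By compactness there are $a,b\in A$ with $x_1\notin\widehat a$, $x_2\in\widehat b$ and $D\cap\widehat b\subseteq\widehat a$. Then $(a\wedge b,b)\in\gamma(D)$, so there is $c$ with $a\wedge b\mathrel{\gamma(C_1)}c\mathrel{\gamma(C_2)}b$. The down-set $\widehat c$ contains $x_2$ but not $x_1$, a contradiction.

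Conversely, let $(a,b)\in\gamma(D)$, and put
\[
P:=(C_1\cap\widehat a)\cup(C_2\cap\widehat b),\qquad Q:=(C_1\setminus\widehat a)\cup(C_2\setminus\widehat b).
\]
Suppose that $q\leq p$ with $q\in Q$ and $p\in P$. Since $\widehat a$ and $\widehat b$ are down-sets, we may assume by symmetry that $p\in C_1\cap\widehat a$ and $q\in C_2\setminus\widehat b$. A point of $D$ between them lies in $\widehat a\setminus\widehat b$, which is impossible. So some $\widehat c$ contains $P$ and misses $Q$. This means that $a\mathrel{\gamma(C_1)}c\mathrel{\gamma(C_2)}b$.
\end{proof}

For $R\subseteq X\times Y$ and $S\subseteq Y$, put $R[S]:=\{x\mid x\mathrel{R}y\text{ for some }y\in S\}$, and write $R[y]$ for $R[\{y\}]$.

\begin{theorem}\label{thm:DL}
Let $Y$ be any compact space. The isomorphism classes of soft sheaf representations of $A$ over $Y$ correspond bijectively to the closed relations $R\subseteq X\times Y$ which satisfy $R[Y]=X$ and have the following property. Whenever $x\leq x'$, $x\mathrel{R}y$ and $x'\mathrel{R}y'$, and $U\ni y$ and $V\ni y'$ are open, the interval $[x,x']$ meets the closure of
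\[
R[(\up y\cup\up y')\cap U\cap V].
\]
For weakly soft representations, the same holds with $R[U\cap V]$ in place of this set.
\end{theorem}
\begin{proof}
The formula $\theta_y=\gamma(R[y])$ gives a bijection between families of congruences and relations for which every $R[y]$ is closed. We check that systems correspond to closed relations.

If $R$ is closed, then the complement of $\|a=b\|$ is the projection to $Y$ of the closed set $R\cap((\widehat a\mathbin{\triangle}\widehat b)\times Y)$. It is closed because $X$ is compact. Conversely, let $\theta$ be a system and $(x,y)\notin R$. The sets $\widehat a\mathbin{\triangle}\widehat b$ form a basis of $X$, so one of them contains $x$ and misses $R[y]$. Then $(\widehat a\mathbin{\triangle}\widehat b)\times\|a=b\|$ is a neighborhood of $(x,y)$ disjoint from $R$.

Under this bijection, $\theta(S)=\gamma(\overline{R[S]})$ for all $S\subseteq Y$. Since $Y$ is compact, $R[Y]$ is closed, so $\theta$ is complete if, and only if, $R[Y]=X$. By Lemma~\ref{lem:twopoints}, and Lemma~\ref{lem:interpolate} with $C_1=R[y]$ and $C_2=R[y']$, the two stated properties express softness and weak softness, respectively. Theorem~\ref{thm:main} completes the proof.
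\end{proof}

When $Y$ is stably compact, the representation attached in \cite[Theorem~5.7]{GvG} to an interpolating decomposition $q$ has $\theta_y=\gamma(q^{-1}(\up y))$. In that case the relations in Theorem~\ref{thm:DL} are therefore exactly those of the form $\{(x,y)\mid y\leq q(x)\}$, with $q$ an interpolating decomposition.

\end{document}
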